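\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\TF}{T_{\mathcal F}}
\newcommand{\NF}{N_{\mathcal F}}
\newcommand{\KF}{K_{\mathcal F}}
\DeclareMathOperator{\ark}{ark}
\DeclareMathOperator{\sing}{sing}
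\DeclareMathOperator{\ord}{ord}

\title[Quasi-invariant hypersurfaces in arbitrary codimension]{A Lefschetz theorem and a defect relation for quasi-invariant hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37F75, 32S65, 14C20}
\keywords{Foliations, algebraic rank, quasi-invariant hypersurfaces, Wronskians}

\begin{document}

\begin{abstract}
Let $\F$ be a foliation of any codimension, with arbitrary singularities, on a projective manifold. We show that $\F$ is algebraically integrable as soon as its restriction to one smooth hypersurface $H$, with $H-\det\NF$ ample, has algebraic leaves of positive dimension. For singular hypersurfaces we prove a defect relation, which characterizes the pull-backs of foliations by curves. Both results come from a refinement of the theorem of Campana and P\u aun on the pseudo-effectivity of the canonical class of a foliation.
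\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a singular holomorphic foliation of rank $r\ge2$ and codimension $q\ge1$ on a complex projective manifold $X$ of dimension $n=r+q$. Following Pereira and Spicer \cite{PS}, we call an irreducible hypersurface $H$ \emph{quasi-invariant} if it is not invariant and $\F_{|H}$ is algebraically integrable. They showed that, for $q=1$, infinitely many such hypersurfaces force $\F$ to be algebraically integrable or a rational pull-back from a surface. Their proof goes through reduction of singularities and the existence of separatrices on threefolds.

Here we study quasi-invariant hypersurfaces in every codimension, with no hypothesis on the singularities of $\F$. We write $\A$ for the algebraic part of $\F$, that is, its largest algebraically integrable subfoliation. The rank of $\A$ is the \emph{algebraic rank} $\ark\F$.

\subsection{Statement of the main result}
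If the hypersurface is smooth and of large degree, then one is enough.

\begin{THM}\label{THM:one}
Let $H\subset X$ be a smooth irreducible hypersurface such that $H-\det\NF$ is ample. Then $H$ is not invariant, and the following hold.
\begin{enumerate}
\item We have $\ark\F_{|H}=\max(\ark\F-1,0)$. In particular, if $H$ is quasi-invariant then $\F$ is algebraically integrable.
\item Every rational first integral of $\F_{|H}$ is algebraic over the field of restrictions to $H$ of rational first integrals of $\F$.
\end{enumerate}
\end{THM}

For a foliation of degree $d$ on $\PP^n$, the theorem applies to \emph{every} smooth hypersurface of degree at least $d+q+2$. The hypersurface may be tangent to $\F$ and may contain components of its singular set. In an arbitrary family of foliations, the algebraically integrable members can form a dense proper subset \cite{LN}. Theorem \ref{THM:one} excludes this for the family of restrictions to such hypersurfaces. The examples of \S\ref{SS:remarks} show that smoothness is needed, and that for $q=1$ the bound $d+3$ cannot be replaced by $d$.

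\subsection{Singular hypersurfaces}
Fix a very ample divisor $A$ to measure degrees. For a quasi-invariant hypersurface $H$, let $\delta(H)$ be the degree of the closure of a general leaf of $\F_{|H}$.

\begin{THM}\label{THM:many}
The foliation $\F$ is the pull-back of a foliation by curves under a dominant rational map, that is $\ark\F\ge r-1$, if and only if
\[
\sum_{H\ \text{quasi-invariant}}\frac{\deg H}{\delta(H)}=\infty\,.
\]
If $X=\PP^n$, $A$ is a hyperplane and $\F$ has degree $d$, it suffices that the sum exceed $d(d-2)$.
\end{THM}

In the presence of a compact leaf, the condition on the degrees can be checked once and for all.

\begin{corollary}\label{C:compact}
Suppose that $\F$ has a compact leaf $Y$ disjoint from $\sing\F$. If infinitely many quasi-invariant hypersurfaces meet $Y$ without containing it, then $\F$ is a rational pull-back of a foliation by curves.
\end{corollary}

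We have not been able to decide whether, for $q\ge2$, infinitely many quasi-invariant hypersurfaces always suffice. For $q=1$, Theorem \ref{THM:many} does not contain the main theorem of \cite{PS}, where no condition on degrees appears. What it adds in that case is a finite criterion which allows dicritical singularities.

\subsection{An inequality for the canonical class}
Let $H$ be a non-invariant hypersurface, and let $\cC\subset\F_{|H}$ be an algebraically integrable foliation by curves. In \S\ref{SS:charts} we attach to it an integer $e(H,\cC)$. If the closure $C$ of a general leaf of $\cC$ lies in the locus where $\F$ is regular and $H$ is smooth and transverse to $\F$, then $e(H,\cC)=-H\cdot C$. In general there is a correction term for the tangencies.

\begin{THM}\label{THM:psef}
Let $H_1,\dots,H_s$ be distinct irreducible non-invariant hypersurfaces, $s\ge0$. For each $i$, let $\cC_i\subset\F_{|H_i}$ be an algebraically integrable foliation by curves which is not tangent to $\A$. Then $e(H_i,\cC_i)\ge1$ for all $i$, and
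\[
\KF-K_{\A}-\sum_{i=1}^s\frac{1}{e(H_i,\cC_i)}\,H_i
\]
is pseudo-effective.
\end{THM}

To prove it, we form Wronskians along the leaves. These are sections of large multiples of a class close to $\KF-K_\A$, and we show that the compact curves force them to vanish to high order along each $H_i$.

\subsection{Earlier work}
The case $s=0$ of Theorem \ref{THM:psef} is a known consequence of the theorem of Campana and P\u aun \cite{CP}, which builds on \cite{BM,Bost}; see also \cite{Liu}. The closest results on quasi-invariant hypersurfaces are those of \cite{PS}, surveyed in \cite{Per22}. Extension of first integrals from \emph{general} sections is classical in codimension one \cite{CM}. The related problem of extending a foliation from an ample hypersurface is treated in \cite{Fig,PV}.

Several ideas in the proofs are borrowed. Bounding the dimension of a space of sections through their leading terms along a compact subvariety goes back to Hartshorne \cite{Har}, and underlies \cite{BM,Bost,CP}. The number $-e(H,\cC)$ plays the role of the degree of the normal bundle of an immersed curve in Nori's weak Lefschetz theorem \cite{Nori}. Our Wronskians are higher rank versions of the extactic divisors of \cite{Per01}. In Section \ref{S:jets} we differentiate with respect to a very general point, as in \cite{EKL}.

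\section{Foliations, algebraic parts and non-invariant hypersurfaces}

\subsection{Foliations}
We write line bundles additively. The tangent sheaf $\TF\subset T_X$ is saturated and involutive, and $\sing\F$ has codimension at least two. We set $\KF=-\det\TF$, so that $\det\NF=\KF-K_X$. The foliation is given by either of the sections
\[
\theta\in H^0(X,\textstyle\bigwedge^rT_X\otimes\KF),\qquad \omega\in H^0(X,\Omega^q_X\otimes\det\NF),
\]
where locally $\omega$ is the contraction of $\theta$ with a volume form. The contractions of $\theta$ with local $(r-1)$-forms are sections of $\TF$, and they generate $\TF$ outside $\sing\F$. A foliation of degree $d$ on $\PP^n$ has $\KF=\cO(d-r)$ and $\det\NF=\cO(d+q+1)$.

If $H$ is irreducible and not invariant, then $\F$ is transverse to $H$ at a general point, and induces a foliation $\F_{|H}$ of rank $r-1$ on any resolution of $H$. Zeros and poles of rational first integrals are invariant. Hence restriction embeds the field of rational first integrals of $\F$ in that of $\F_{|H}$.

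\subsection{The algebraic part}\label{SS:algpart}
A foliation is \emph{purely transcendental} if no algebraic subvariety of positive dimension through a very general point is tangent to it. By \cite[\S2]{LPT}, see also \cite{AD}, there are a dominant rational map $\phi:X\dashrightarrow X_0$ with irreducible general fibres to a projective manifold, and a purely transcendental foliation $\G$ on $X_0$, such that $\F=\phi^*\G$. The algebraic part $\A$ is the foliation defined by $\phi$. We put
\[
a=\ark\F,\qquad t=r-a=\operatorname{rank}\G .
\]
If $a=0$, then $K_\A=0$ and every hypersurface is $\A$-invariant.

\begin{lemma}\label{L:horizontal}
If an irreducible hypersurface $H$ is not $\A$-invariant, then the algebraic part of $\F_{|H}$ is $\A_{|H}$, which has rank $a-1$.
\end{lemma}
\begin{proof}
The hypersurface $H$ dominates $X_0$, since otherwise a non-zero first integral of $\A$ would vanish on it. A subvariety tangent to $\F$ through a very general point of $H$ is therefore mapped to a subvariety tangent to $\G$ through a very general point of $X_0$. So it is contracted by $\phi$.
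\end{proof}

\subsection{Flow charts}\label{SS:charts}
Let $H$ be an irreducible non-invariant hypersurface with local equation $f$. The rule $\xi\mapsto\xi(f)_{|H}$ defines a non-zero morphism $\TF\to\cO_X(H)_{|H}$. Choose a resolution $\nu:H'\to H$ such that
\[
M=\operatorname{image}\bigl(\nu^*\TF\longrightarrow\nu^*\cO_X(H)\bigr)
\]
is invertible. For every $y\in H'$ there is a germ $\xi$ of section of $\TF$ at $\nu(y)$ whose image generates $M$ near $y$. We call
\[
\Phi:(H'\times\C,(y,0))\longrightarrow X,\qquad \Phi(z,u)=\exp(u\xi)(\nu(z))
\]
a \emph{flow chart}. It is holomorphic at every $y$, including the points over $\sing\F$. This is the reason why no reduction of singularities will be needed.

Suppose that $H$ is smooth at $\nu(y)$, that $\nu$ is a local isomorphism at $y$, and that $\F$ is regular and transverse to $H$ there. Then $\Phi$ is a local biholomorphism. It maps the product of a plaque of $\F_{|H}$ with the $u$-line to a plaque of $\F$.

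\begin{defn}
Let $\cC\subset\F_{|H}$ be an algebraically integrable foliation by curves. Choose $H'$ so that $\cC$ is given by a morphism $\pi:H'\to B$ with connected fibres, and let $C$ be a general fibre. We set $e(H,\cC)=-M\cdot C$.
\end{defn}

This number does not depend on $H'$, because $M$ is compatible with further blow-ups. We omit $\nu^*$ from intersection numbers.

\begin{lemma}\label{L:ebound}
We have $e(H,\cC)\le(\KF+rA)\cdot C$.
\end{lemma}
\begin{proof}
The sheaf $\Omega^{r-1}_X(rA)$ is globally generated, because the same holds on projective space. Contracting with $\theta$, we obtain a section of $\TF(\KF+rA)$ which is not tangent to $H$. It gives a non-zero section of $M+\nu^*(\KF+rA)$, whose degree on the general fibre $C$ is therefore non-negative.
\end{proof}

\section{Jets along transcendental leaves}\label{S:jets}

In this section $U\subset\C^N$ is an irreducible affine variety and $\G$ is a purely transcendental foliation of rank $t$ on $U$. For a real number $\mu$, let $P_\mu$ be the space of functions on $U$ given by polynomials of degree at most $\mu$. The next statement will guarantee that our Wronskians do not vanish identically.

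\begin{proposition}\label{P:jets}
Let $x\in U$ be very general, and let $(\cO,\fm)$ be the ring of germs at $x$ of holomorphic functions on the leaf through $x$. For every $\varepsilon>0$ there is a constant $c$ such that $P_{\varepsilon k+c}\to\cO/\fm^k$ is surjective for all $k$.
\end{proposition}

\subsection{Generic points}
Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $U$ and $\G$ are defined. A point of $U$ is \emph{generic} if it lies on no proper subvariety defined over $\Bbbk$. After enlarging $\Bbbk$, no algebraic subvariety of positive dimension through a generic point is tangent to $\G$. We shall prove the proposition for generic points.

Choose rational functions $x_1,\dots,x_t$ and commuting rational vector fields $\xi_1,\dots,\xi_t$ spanning $\G$, all defined over $\Bbbk$, with $\xi_i(x_j)=\delta_{ij}$. At a generic point $x$, the functions $u_i=x_i-x_i(x)$ are coordinates on the germ $L$ of the leaf. A function $g$ has Taylor series
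\[
\tau(g)=\sum_\alpha(\xi^\alpha g)(x)\,u^\alpha/\alpha!\,.
\]
Orders of vanishing are always taken along the leaf.

For $\lambda>0$, let $\fb_\lambda(x)\subset\cO$ be the ideal generated by all $s$ such that $s\in P_m$ and $\ord_xs>\lambda m$ for some integer $m\ge1$. Let $Z_\lambda(x)\subset L$ be its reduced germ of zeros. It contains $x$ and increases with $\lambda$.

The group $\operatorname{Aut}(\C/\Bbbk)$ is transitive on generic points, and it acts compatibly on polynomials and on their Taylor series. Hence the dimension and the smoothness of $Z_\lambda(x)$ do not depend on the generic point $x$, and its tangent space varies equivariantly. We refer to this as \emph{homogeneity}.

\begin{lemma}\label{L:diff}
If $x$ is generic, $s\in P_m$ and $\ord_xs>2\lambda m$, then $\ord_ys>\lambda m$ for all $y\in Z_\lambda(x)$ near $x$.
\end{lemma}
\begin{proof}
Let $K=\Bbbk(x)\simeq\Bbbk(U)$. The hypothesis on $s$ is a system of linear equations over $K$, so we may assume that $s$ has coefficients in $K$. We work in $R=K[[u]]$. Let $\fb\subset R$ be the ideal generated by those generators of $\fb_\lambda(x)$ which have coefficients in $K$.

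Let $\xi_i$ act on $R$ through the coefficients, and put $D_i=\xi_i-\partial/\partial u_i$. This derivation kills $K'=\tau(\Bbbk(U))$. Hence it preserves the space of Taylor series of polynomials of degree at most $m$ with coefficients in $K$. It lowers orders by at most one. So $D^\alpha s\in\fb$ for $|\alpha|\le\ell=\lfloor\lambda m\rfloor$.

Now $K'$ is another coefficient field of $R$, and the $-D_i$ are the partial derivatives of $R=K'[[u]]$. Let $\fp\supset\fb$ be a prime. By the Jacobian criterion for power series rings in characteristic zero \cite[\S30]{Mat}, some $R_\fp$-linear combinations of the $D_i$ are dual to a regular system of parameters of $R_\fp$. Therefore $s\in\fp^{\ell+1}R_\fp$. Any derivation lowers the $\fp$-adic order by at most one, so $\partial_u^\alpha s\in\fp$ for $|\alpha|\le\ell$. Thus these derivatives lie in the radical of $\fb$, and they vanish on $Z_\lambda(x)$.
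\end{proof}

\subsection{The base locus is a leaf}

\begin{lemma}\label{L:leaf}
There are a number $\lambda_0$ and a foliation $\G'\subset\G$, defined over $\Bbbk$, with the following property. For generic $x$ and $\lambda\ge\lambda_0$, the germ $Z_\lambda(x)$ is the germ $\Lambda$ of the leaf of $\G'$ through $x$. Moreover, the ideal of $\Lambda$ in $\cO$ is generated by polynomials.
\end{lemma}
\begin{proof}
Choose $\lambda_0$ so that $\dim Z_\lambda(x)$ has its maximal value $g$ for all $\lambda\ge\lambda_0$, and fix such a $\lambda$. Choose finitely many of the defining generators which generate $\fb_{2\lambda}(x)$. Let $Z'$ be their zero set in a small ball of $L$. Let $\Lambda$ be a $g$-dimensional component of $Z_\lambda(x)$. It is also a component of $Z'$.

Since $\Lambda$ contains $x$, it lies in no proper subvariety defined over $\Bbbk$. So generic points are dense in $\Lambda$. Let $y\in\Lambda$ be generic and smooth on $Z'$. Lemma \ref{L:diff} gives $Z_\lambda(y)\subset(Z',y)=(\Lambda,y)$, and equality holds because both sides have dimension $g$. By homogeneity $Z_\lambda(x)$ is smooth. It is therefore equal to $\Lambda$, and independent of $\lambda\ge\lambda_0$.

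The space $T_x\Lambda$ is stable under $\operatorname{Aut}(\C/\Bbbk(x))$, so it is defined over $\Bbbk(x)$. It thus comes from a distribution $\G'\subset\G$ over $\Bbbk$, whose value at each generic point $y$ is $T_yZ_\lambda(y)$. By the previous paragraph, $\Lambda$ is an integral manifold of $\G'$ of dimension $g$. So the integrability condition holds at the generic point $x$, and hence everywhere.

Let $I$ be the ideal of polynomials vanishing on $\Lambda$. Choose $p_1,\dots,p_h\in I$ whose differentials along $L$ are independent at $x$, with $h$ maximal. By homogeneity, the differentials of elements of $I$ span an $h$-dimensional space at each generic point of $\Lambda$. So they are combinations of the $dp_i$ at every point of $\Lambda$ near $x$.

Suppose that $h<t-g$. Then there is a polynomial vector field $\eta$ tangent to $\G$, with $\eta(p_i)=0$ for all $i$ and $\eta(x)\notin T_x\Lambda$. We have $\eta(I)\subset I$, so $I$ vanishes on the orbit of $\eta$ through $x$. This is impossible, because $\Lambda$ is cut out in $L$ by elements of $I$. Hence $h=t-g$, and the $p_i$ generate the ideal of $\Lambda$.
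\end{proof}

\subsection{Proof of Proposition \ref{P:jets}}
We argue by induction on $t$, the case $t=0$ being trivial. Let $t\ge1$. If $\G'=\G$, then every $s\in P_m$ with $\ord_xs>\lambda_0m$ vanishes on $L$. The restriction of $P_m$ to $L$ then has dimension $O(m^t)$. So the Zariski closure of $L$ has dimension $t$, contrary to pure transcendence. Thus the induction hypothesis applies to $\G'$, and for some $c$ and all $k$ we have
\[
\cO=P_{\varepsilon k+c}+(p_1,\dots,p_h)\cO+\fm^k .
\]
Take $\lambda\ge\max(\lambda_0,1/\varepsilon)$. Write $\fb_\lambda(x)=(s_1,\dots,s_l)$ with $s_i\in P_{m_i}$ and $\ord_xs_i>\lambda m_i$. This ideal contains a power of $(p_1,\dots,p_h)$. Substituting the last equality into itself a fixed number of times gives
\[
\cO=P_{\varepsilon k+c'}+(s_1,\dots,s_l)\cO+\fm^k ,
\]
with $c'$ independent of $k$. Substituting this into itself in turn, we get $\cO=\sum_\beta s^\beta P_{\varepsilon k+c'}+\fm^k$. Only the monomials $s^\beta$ of order less than $k$ matter, and they have degree at most $k/\lambda\le\varepsilon k$. So $\cO=P_{2\varepsilon k+c'}+\fm^k$. As $\varepsilon$ was arbitrary, we are done.
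\qed

\section{Proof of Theorem \ref{THM:psef}}

If $t=0$, then $\F=\A$ and $s=0$, so we assume $t\ge1$. Embed $X_0$ in a projective space, and let $U$ be the complement of a general hyperplane. The pull-back of this hyperplane by $\phi$ is an effective divisor $E$ on $X$ which contains no $H_i$. We regard the elements of $P_m$ as rational functions on $X$. They are first integrals of $\A$ with poles bounded by $mE$.

\subsection{Wronskians}
For $k\ge1$ put
\[
J=\#\{\alpha\in\mathbb N^t:|\alpha|\le k\}=\binom{k+t}{t},\qquad
\sigma=\sum_{|\alpha|\le k}\alpha_1=\binom{k+t}{t+1}=\frac{kJ}{t+1}.
\]
Where $\F$ and $\A$ are regular, take local coordinates $(z,x,y)\in\C^q\times\C^t\times\C^a$ in which $\F$ is given by $dz=0$ and $\A$ by $dz=dx=0$. For $g_1,\dots,g_J\in P_m$ set
\[
W=\det\bigl(\partial_x^\alpha g_l\bigr)_{|\alpha|\le k,\ 1\le l\le J}\ (dx_1\wedge\dots\wedge dx_t)^{\otimes\sigma}.
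\]
A change of such coordinates acts on the derivatives by a block triangular matrix, whose diagonal blocks are the symmetric powers of the Jacobian matrix in $x$. Hence $W$ is a well-defined meromorphic section of $\sigma(\KF-K_\A)$.

Multiplying all the $g_l$ by a function $h(z,x)$ multiplies $W$ by $h^J$. Wherever $\phi$ is defined, $E$ has a local equation of this form. So, outside a set of codimension two, and therefore on all of $X$,
\begin{equation}\label{E:W}
W\in H^0\bigl(X,\ \sigma(\KF-K_\A)+JmE\bigr).
\end{equation}
By Proposition \ref{P:jets}, there are pairs of positive integers $(m,k)$ with $m/k$ arbitrarily small for which some choice of the $g_l$ gives $W\ne0$.

\subsection{Taylor coefficients along a compact curve}
Fix one of the pairs $(H,\cC)=(H_i,\cC_i)$, keep the notation of \S\ref{SS:charts}, and put $e=e(H,\cC)$. By Lemma \ref{L:horizontal}, $H$ is $\A$-invariant. Thus $\F_{|H}$ contains both $\cC$ and the rank $a$ foliation induced by $\A$. Since $\cC$ is not tangent to $\A$, we get $t\ge2$.

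Let $p\in H'$ be a general point and let $C$ be the fibre of $\pi$ through it. In the plaque of $\F_{|H}$ through $p$, choose a germ of submanifold $S$ of dimension $t-2$ whose tangent space is complementary to $T_pC\oplus T_p\A$. Then $\pi$ embeds $S$ in $B$. The preimage $D=\pi^{-1}(\pi(S))$ is a germ of manifold of dimension $t-1$ along $C$. It is tangent to $\F$ near $p$, and hence, by analytic continuation, wherever $\F$ is regular. Coordinates on $\pi(S)$ give functions $w=(w_1,\dots,w_{t-2})$ on all of $D$, with $C=\{w=0\}$. Near each point of $C$ we complete them to coordinates $(v,w)$.

From now on, flow charts are restricted to $D\times\C$. In a flow chart at $p$, a function $g\in P_m$ has an expansion
\[
g\circ\Phi=\sum_{i\in\mathbb N,\ c\in\mathbb N^{t-2}}g_{i,c}(v)\,u^iw^c .
\]

\begin{lemma}\label{L:count}
Let $\epsilon$ and $j$ be positive integers, and let $I=\{(i,c):\epsilon i+|c|<j\}$. The linear map $g\mapsto(g_{i,c})_{(i,c)\in I}$ on $P_m$ has rank at most
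\[
\sum_{(i,c)\in I}\max(ei+mE\cdot C+1,\,0).
\]
\end{lemma}
\begin{proof}
Order the pairs $(i,c)$ by $\epsilon i+|c|$, then by $i$, then lexicographically in $c$. The set $I$ is an initial segment. It suffices to prove the following claim: if all coefficients of $g$ before $(i,c)$ vanish, then $g_{i,c}$ extends to a section of $(m\nu^*E-iM)_{|C}$. Indeed, this line bundle has degree $ei+mE\cdot C$.

Call $y\in C$ good if the following hold: $\nu(y)$ lies outside $E$ and outside the singular sets of $H$, $\F$ and $\A$; the map $\nu$ is a local isomorphism at $y$; the foliation $\F$ is transverse to $H$ at $\nu(y)$; and $T_yD\cap T_y\A=0$. Since $p$ is good, so are all but finitely many points of $C$.

At a good point, each flow chart identifies $D\times\C$ with the quotient by $\A$ of the plaque of $\F$, and $g$ is a function on this quotient. Consider two flow charts $\Phi$ and $\Phi'$ at such a point, defined by $\xi$ and $\xi'$. Then $g\circ\Phi'=g\circ\Phi\circ\Psi$ for a germ of automorphism $\Psi$ of $D\times\C$ which is the identity on $D\times\{0\}$. Since $D$ and $\A$ are tangent to $H$, it has the form
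\[
v\mapsto v+O(u),\qquad w\mapsto w+O(u),\qquad u\mapsto\gamma u+O(u^2),\qquad\gamma=\frac{\xi'(f)}{\xi(f)}\circ\nu .
\]
Because $\epsilon\ge1$, this substitution turns $h(v)u^iw^c$ into $\gamma_{|C}^{\,i}\,h(v)u^iw^c$ plus later terms. A change of the coordinate $v$ on $D$ also contributes only later terms.

So the vanishing of the coefficients before $(i,c)$ does not depend on the chart. By the identity principle it holds at all good points, as these form a connected set. The coefficients $g_{i,c}$ then glue to a section of $-iM$ over this set, namely $\xi(f)^{\otimes i}\mapsto g_{i,c}$.

Let finally $y\in C$ be arbitrary. Take a flow chart $\Phi$ at $y$, and a local equation $\rho$ of $E$ at $\nu(y)$. The function $(\rho^mg)\circ\Phi$ is holomorphic. At the nearby good points, its coefficient of $u^iw^c$ is $(\rho\circ\nu)^mg_{i,c}$. Hence the pole of our section at $y$ is bounded by $m\nu^*E$, and the claim follows.
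\end{proof}

\subsection{The order of the Wronskian along $H$}

\begin{proposition}\label{P:order}
Suppose that $W\neq0$, and let $\mu$ be its multiplicity along $H$.
\begin{enumerate}
\item If $e\ge1$, then $\mu/\sigma\ge1/e-O(m/k)$.
\item If $e\le0$, then $\mu/\sigma\to\infty$ as $m/k\to0$.
\end{enumerate}
Both estimates are uniform in the choice of the $g_l$.
\end{proposition}
\begin{proof}
For general $p$, the number $\mu$ is the order of $W$ along the arc $u\mapsto\Phi(p,u)$. We compute $W$ in the coordinates $(u,v,w)$, centred at $p$, and expand each $g_l$ in the monomials $u^iv^bw^c$. By multilinearity, $W(u,0,0)$ is a sum indexed by the sets $\Sigma$ of $J$ monomials. Each term is the corresponding minor of the matrix of coefficients of the $g_l$, multiplied by the Wronskian of the monomials in $\Sigma$.

On $v=w=0$, the Wronskian matrix of monomials splits into blocks indexed by $(b,c)$. Its determinant vanishes unless
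\begin{equation}\label{E:shape}
\#\{i:u^iv^bw^c\in\Sigma\}=\max(k+1-b-|c|,\,0)\quad\text{for all }(b,c).
\end{equation}
In that case it is a constant times $u$ to the power $\sum_\Sigma i-\sigma$. So there is a set $\Sigma$ which satisfies \eqref{E:shape}, has non-zero minor, and for which
\begin{equation}\label{E:mu}
\mu\ge\sum\nolimits_\Sigma i-\sigma .
\end{equation}
As the minor is non-zero, the coefficients of the monomials in $\Sigma$ are independent linear forms on $P_m$. Put $\beta=mE\cdot C+1=O(m)$. Lemma \ref{L:count} gives
\begin{equation}\label{E:count}
\#\{u^iv^bw^c\in\Sigma:\epsilon i+|c|<j\}\le\sum_{\epsilon i+|c|<j}\max(ei+\beta,0).
\end{equation}

\emph{Suppose that $e\le0$.} Fix an integer $R\ge1$, and take $\epsilon=1$ and $j=(R+1)k$ in \eqref{E:count}. It shows that at most $\beta((R+1)k)^{t-1}$ monomials of $\Sigma$ have $i<Rk$. Since $J\ge k^t/t!$, this is at most $J/2$ when $m/k$ is small. Then $\sum_\Sigma i\ge RkJ/2\ge R\sigma$, which proves (2).

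\emph{Suppose that $e\ge1$.} Write $\kappa=k-|c|$ and $x_+=\max(x,0)$. Sums over $c$ will run over the $O(k^{t-2})$ indices with $|c|\le k$. Take $\epsilon=e$ in \eqref{E:count} and add the inequalities for $j=1,\dots,k$. We obtain
\begin{equation}\label{E:upper}
\sum\nolimits_\Sigma(\kappa-ei)_+\le\sum_{c}\sum_{i\ge0}(\kappa-ei)_+(ei+\beta)=\sum_c\frac{\kappa^3}{6e}+O(mk^t).
\end{equation}

Next we bound from below the sum over $\Sigma$ of $\psi(i)=i+(\kappa-ei)_+$. Fix $c$ and $0\le b\le\kappa$, and put $\vartheta=\kappa-b+b/e$. On $x\ge0$, the graph of $(\vartheta-\psi(x))_+$ is a triangle with base $[b/e,\vartheta]$ and height $(1-1/e)(\kappa-b)$, attained at $x=\kappa/e$. The sum of its values at the integers is therefore at most $\frac12(1-\frac1e)(\kappa-b)^2+\kappa$. By \eqref{E:shape}, there are $\kappa-b+1$ distinct exponents $i$ attached to $(b,c)$. Since $\psi\ge\vartheta-(\vartheta-\psi)_+$, the sum of $\psi$ over these exponents is at least
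\[
(\kappa-b)\vartheta-\frac12\Bigl(1-\frac1e\Bigr)(\kappa-b)^2-\kappa
=\frac12\Bigl(1+\frac1e\Bigr)(\kappa-b)^2+\frac{b(\kappa-b)}e-\kappa .
\]
Summing over $b$ and $c$ gives
\begin{equation}\label{E:lower}
\sum\nolimits_\Sigma\bigl(i+(\kappa-ei)_+\bigr)\ge\Bigl(1+\frac2e\Bigr)\sum_c\frac{\kappa^3}6-O(k^t).
\end{equation}
Finally, $\sigma=\sum_c\binom{\kappa+2}3=\sum_c\kappa^3/6+O(k^t)$. Subtracting \eqref{E:upper} from \eqref{E:lower} and using \eqref{E:mu}, we find $\mu\ge\sigma/e-O(mk^t)$. As $\sigma\ge k^{t+1}/(t+1)!$, this proves (1).
\end{proof}

\subsection{Conclusion}
Take a sequence of non-zero Wronskians with $m/k\to0$, and let $\mu_i$ be the multiplicity along $H_i$. By \eqref{E:W}, the class
\[
\KF-K_\A+\frac{(t+1)m}{k}\,E-\sum_i\frac{\mu_i}{\sigma}\,H_i
\]
is that of an effective $\mathbb Q$-divisor. Intersecting with $A^{n-1}$ shows that the ratios $\mu_i/\sigma$ stay bounded. By Proposition \ref{P:order}(2), $e(H_i,\cC_i)\ge1$ for all $i$. The theorem now follows from Proposition \ref{P:order}(1) by passing to the limit.
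\qed

\section{Proof of Theorem \ref{THM:one}}

We use the theorem of Bogomolov and Sommese \cite[Corollary 6.9]{EV}: if $\Delta$ is a normal crossing divisor, possibly empty, on a projective manifold $V$, then an invertible subsheaf of $\Omega^p_V(\log\Delta)$ has Iitaka dimension at most $p$.

\subsection{Smooth hypersurfaces and the normal bundle}

\begin{lemma}\label{L:noninv}
Let $\mathcal E$ be a foliation of positive rank on $X$. A smooth irreducible hypersurface $H$ with $H-\det N_{\mathcal E}$ big is not $\mathcal E$-invariant.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be defined by a twisted $p$-form $\eta$, with $p<n$. If $H$ is invariant, then $\eta\wedge df$ vanishes on $H$, so $\eta/f$ is logarithmic. This embeds the big line bundle $H-\det N_{\mathcal E}$ in $\Omega^p_X(\log H)$, which is impossible.
\end{proof}

\begin{lemma}\label{L:tangency}
Let $H$ be smooth and not $\F$-invariant, and let $\nu:H'\to H$ and $M$ be as in \S\ref{SS:charts}. Then $\nu^*\omega$ defines an injection
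\[
\nu^*(H-\det\NF)-M\longrightarrow\Omega^q_{H'} .
\]
\end{lemma}
\begin{proof}
Take local coordinates $x_1,\dots,x_{n-1},f$ on $X$. Up to sign, the coefficients of $\omega_{|H}$ are the restrictions of the functions $\theta(dx_I\wedge df)$, with $|I|=r-1$. Each of these is $\pm\xi_I(f)$, where $\xi_I\in\TF$ is the contraction of $\theta$ with $dx_I$. Hence the coefficients of $\nu^*\omega$ lie in the ideal $M-\nu^*H\subset\cO_{H'}$. The form $\nu^*\omega$ is non-zero because $H$ is not invariant.
\end{proof}

From now on $H$ is as in Theorem \ref{THM:one}. By Lemma \ref{L:noninv} it is not $\F$-invariant.

\subsection{The algebraic rank}
Suppose first that $a\ge1$. By Theorem \ref{THM:psef} with $s=0$, the class
\[
H-\det N_\A=(H-\det\NF)+(\KF-K_\A)
\]
is big. So $H$ is not $\A$-invariant, and Lemma \ref{L:horizontal} gives $\ark\F_{|H}=a-1$.

Suppose now that $a=0$ and $\ark\F_{|H}>0$. Cutting the algebraic part of $\F_{|H}$ by the fibres of a general linear projection, we obtain an algebraically integrable foliation by curves $\cC\subset\F_{|H}$. Let $C$ be a general fibre of $\pi:H'\to B$. The form $\nu^*\omega$ is annihilated by $T_C$. So, along $C$, the injection of Lemma \ref{L:tangency} takes values in the trivial bundle $\bigwedge^qN^*_{C/H'}$. Taking degrees, we get
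\[
e(H,\cC)\le-(H-\det\NF)\cdot C<0 .
\]
This contradicts Theorem \ref{THM:psef}, and proves the formula in (1). If $H$ is quasi-invariant, the formula gives $\ark\F=r$, since $r-1\ge1$.

\subsection{First integrals}
The line bundle $-M$ is not pseudo-effective. Otherwise Lemma \ref{L:tangency} would give a big invertible subsheaf of $\Omega^q_{H'}$, whereas $q<n-1$.

Let $g$ be a rational first integral of $\F_{|H}$, with polar divisor $R$ on $H'$. At a general point of $H$, it extends uniquely to a germ $G$ of holomorphic first integral of $\F$. In every flow chart at such a point, $G\circ\Phi(z,u)=g(z)$. We claim that $G$ is algebraic over $\C(X)$.

Suppose not. To $s_0,\dots,s_m\in H^0(X,mA)$, not all zero, associate in each flow chart on $H'\times\C$ the expression
\[
\sum_{j=0}^m(s_j\circ\Phi)(z,u)\,g(z)^j .
\]
At general points it is the pull-back of $\sum s_jG^j$ by the local biholomorphism $\Phi$. So it is non-zero, and its order $i$ in $u$ depends neither on the chart nor on the point. Its coefficient of $u^i$ has poles bounded by $mR$, and is multiplied by $(\xi'(f)/\xi(f))^i$ when $\xi$ is replaced by $\xi'$. This coefficient is thus a section of $m(\nu^*A+R)-iM$ on $H'$. Filtering by $i$, we get
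\[
(m+1)\,h^0(X,mA)\le\sum_{i\ge0}h^0\bigl(H',m(\nu^*A+R)-iM\bigr).
\]
As $-M$ is not pseudo-effective, there is a constant $c$ such that the terms with $i>cm$ vanish. The other terms are uniformly $O(m^{n-1})$. So the right-hand side is $O(m^n)$, while the left-hand side grows like $m^{n+1}$. This proves the claim.

Apply the rational vector fields tangent to $\F$ to the monic minimal equation of $G$ over $\C(X)$. By minimality, they kill its coefficients. These coefficients are therefore rational first integrals of $\F$, and restricting the equation to $H$ proves (2).
\qed

\section{Proof of Theorem \ref{THM:many}}

\subsection{The defect relation}
Suppose that $a\ge r-1$. Then $\F$ is the pull-back of a foliation by curves under a dominant rational map with irreducible general fibres. For $a=r-1$ this map is $\phi$. For $a=r$ we combine $\phi$ with a general pencil and take the Stein factorization. The preimages of general hyperplane sections of the target give infinitely many quasi-invariant hypersurfaces with the same value of $\delta$. So the sum diverges.

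Suppose that $a\le r-2$, and let $H$ be quasi-invariant. Cut $\F_{|H}$ by the fibres of a general linear projection to $\PP^{r-2}$. This gives an algebraically integrable foliation by curves $\cC$, whose general leaf has degree at most $\delta(H)$. At a general point of $H$, its direction is a general line in the $(r-1)$-dimensional tangent space of $\F_{|H}$. So $\cC$ is not tangent to $\A$.

Choose $c>0$ such that $cA-(\KF+rA)$ is nef. Lemma \ref{L:ebound} gives $e(H,\cC)\le c\,\delta(H)$. Applying Theorem \ref{THM:psef} to each finite set of quasi-invariant hypersurfaces, we obtain
\[
\sum_H\frac{\deg H}{\delta(H)}\le c\,(\KF-K_\A)\cdot A^{n-1}<\infty .
\]
On $\PP^n$ we have $\deg K_\A\ge-a$, because $\bigwedge^aT_{\PP^n}(j)$ has no sections for $j<-a$. Hence $0\le\deg(\KF-K_\A)\le d-r+a\le d-2$. We can take $c=d$, so the sum is at most $d(d-2)$.
\qed

\subsection{Proof of Corollary \ref{C:compact}}
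Near each of its points, $Y$ is the zero set of a submersion $z$ to $\C^q$ which defines $\F$. A finite subgroup of the holonomy group of $Y$ injects into the linear holonomy group. The latter is finitely generated, so by Selberg's lemma \cite{Sel} it has a torsion-free subgroup of some finite index $N$. Thus finite subgroups of the holonomy group have order at most $N$. We shall prove that
\begin{equation}\label{E:selberg}
\delta(H)\le N\,(H\cdot Y\cdot A^{r-1})
\end{equation}
for every quasi-invariant $H$ which meets $Y$ without containing it. The right-hand side is at most a constant times $\deg H$, because the pseudo-effective classes of degree one form a compact set. The corollary then follows from Theorem \ref{THM:many}.

Let $\nu:\widetilde H\to H$ be the normalization, and let $\Theta$ be a connected component of $\nu^{-1}(Y)$. It has pure dimension $r-1$, so the maps $z\circ\nu$ are open near $\Theta$. Let $\pi:\widetilde H\dashrightarrow B$ send a general point to the closure of its leaf, where $B$ is the normalization of the image in the Chow variety. Then $\dim B=q$.

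\emph{Step 1: $\pi$ is defined near $\Theta$ and contracts it.} Consider a limit of closures of general leaves which meets $\Theta$. By the bound on the degree, it lies locally in finitely many fibres of $z\circ\nu$. Since it is connected, it is supported in $\Theta$. There are only finitely many such cycles. So the graph of $\pi$ has finite fibres over $\Theta$, and by Zariski's main theorem $\pi$ is a morphism near $\Theta$. It maps $\Theta$ to a point $b$, and its fibre over $b$ is $\Theta$.

\emph{Step 2: the holonomy along $\Theta$ is finite.} Fix $p\in\Theta$. Let $\Sigma$ be an irreducible component of the germ at $p$ of a general linear section of codimension $r-1$ through $p$. It is finite and surjective over $(B,b)$. So each component of $z\circ\nu$ satisfies on $\Sigma$ a monic equation with coefficients in $\cO_{B,b}$. Near a general point of $\Sigma$, the fibres of $\pi$ are transverse to $\Sigma$ and $z\circ\nu$ is constant on them. Hence these equations hold on an open subset of $\widetilde H$, and by normality on a neighbourhood of $p$.

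Their coefficients are holomorphic near all of $\Theta$. So analytic continuation along loops in $\Theta$ produces only finitely many germs from $z\circ\nu$. As $z\circ\nu$ is open, the image of $\pi_1(\Theta)$ in the holonomy group is finite, of order at most $N$.

\emph{Step 3: counting.} Let $Z$ be the closure of a general leaf close to $\Theta$. The functions of $z\circ\nu$ which are invariant under this finite group are single-valued near $\Theta$, and so constant on $Z$. Hence, near each point of $\Theta$, the map $z\circ\nu$ takes at most $N$ values on $Z$.

Let $\Pi=\{\ell=0\}$ be a general linear space of codimension $r-1$. At each point of $\nu^{-1}(Y\cap\Pi)$ the map $(z,\ell)\circ\nu$ is finite, and its local degrees add up to $H\cdot Y\cdot A^{r-1}$. The $\delta(H)$ points of $Z\cap\nu^{-1}(\Pi)$ all lie near these points. This proves \eqref{E:selberg}.
\qed

\subsection{Remarks on the assumptions}\label{SS:remarks}

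\begin{example}
Smoothness cannot be omitted from Theorem \ref{THM:one}. Pull back a foliation on $\PP^2$ without rational first integral by a linear projection from $\PP^3$. The cone over a general plane curve of any degree is quasi-invariant, and it has at most one singular point.
\end{example}

\begin{example}
The degree bound in Theorem \ref{THM:one} is close to optimal. Let $H=\{f=0\}\subset\PP^n$, $n\ge3$, be any smooth hypersurface of degree $h$, and let $x_0,x_1$ be general linear forms. The closed form
\[
d\log(x_0/x_1)+d(f/x_1^h)
\]
has a polar divisor of degree $h+2$. So it defines a codimension one foliation of degree $d\le h$. Its leaves are the level sets of $(x_0/x_1)\exp(f/x_1^h)$, and it is not algebraically integrable. Yet its restriction to $H$ has the first integral $x_0/x_1$.
\end{example}

\begin{example}
The class in Theorem \ref{THM:psef} can vanish. Let $\F_0$ be the foliation on $\PP^3$ defined by $\sum_{i=1}^3\lambda_i\,d\log(x_i/x_0)$, where the $\lambda_i$ are linearly independent over $\mathbb Q$. Then $K_{\F_0}=0$. Taking residues shows that no algebraic curve in the torus is tangent to $\F_0$, so $\F_0$ is purely transcendental. Blow up a general line, and let $\F$ be the induced foliation. The exceptional divisor $H$ is quasi-invariant, its ruling has $e=1$, and $\KF=H$.
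\end{example}

By Theorem \ref{THM:many}, a foliation with $\ark\F\le r-2$ and infinitely many quasi-invariant hypersurfaces would have only countably many of them, and $\delta(H)/\deg H$ would tend to infinity. Whether such a foliation exists in codimension at least two is the question left open here.

\end{document}
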